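# THE STABLE PAIR STATES OF SUPERFLUID HELIUM 3 IN A MAGNETIC FIELD

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Balian and Werthamer showed that, in weak-coupling theory and in zero magnetic field, their state has a lower free energy than any other uniform spin-triplet p-wave state at every temperature. Here this result is extended to arbitrary magnetic fields. The absolute minima with respect to all nine complex order-parameter components are determined, without any assumption of symmetry or unitarity and without an expansion in the gap or the field. For each $0\le T<T_c$ there is exactly one critical field. Below it, every minimum is an axially distorted B phase. Above it, the minima are precisely the states made of two independent chiral condensates, among them the A phase. The proof rests on an inequality that bounds the free energy of an arbitrary triplet gap matrix by that of two unitary ones. The ferromagnetic molecular field of $^3$He is included, and the absolute stability of the A$_1$ phase is also obtained.

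## 1 THE SUPERFLUID PHASES IN A MAGNETIC FIELD

A Cooper pair in superfluid $^3$He has three spin substates and three orbital substates. Its wave function therefore contains nine complex amplitudes, and a great many superfluid phases are conceivable (for an introduction see Vollhardt (1997)). In zero field, weak-coupling theory makes a definite choice among them. At all temperatures below $T_c$ the free energy is lowest for the state with an isotropic gap (Balian and Werthamer, 1963). This "BW state" describes the B phase.

A magnetic field changes the situation, because it is pair-breaking for the substate with $S_z=0$ but not for the other two. Experimentally the B phase becomes distorted and eventually gives way to the A phase, even at zero pressure, where strong-coupling effects are small.

The theory of this competition has followed two routes. Close to $T_c$ one may use the Ginzburg–Landau expansion (Ambegaokar and Mermin, 1973; Vollhardt and Wölfle, 1990; for recent work see Sun et al. (2023) and arXiv:2507.10763). At lower temperatures one assumes an axially distorted BW state and solves the gap equations for its two amplitudes, numerically or in powers of the field (Tewordt and Schopohl, 1979; Ashida and Nagai, 1985; Fishman and Sauls, 1986; for a review see Mizushima et al. (2016)). Such calculations cannot exclude a better state of some other form. To my knowledge, the absolute minimum at general temperature and field has not been established.

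The argument of Balian and Werthamer does not carry over. It shows that anisotropy and "nonunitarity", i.e. a splitting of the gap in spin space, both cost energy. In a field, however, the best gap is anisotropic, and in high fields most of the best states are nonunitary. A lower bound on the free energy must be exact for all of these states. Such a bound is constructed below.

## 2 PAIR CONDENSATION IN WEAK-COUPLING THEORY

We set $k_B=1$ and let the field point along the spin axis $z$, with Zeeman splitting $2h>0$. The most general uniform triplet p-wave gap matrix is

$$
\hat\Delta=\begin{pmatrix}\Delta_\uparrow&\Delta_0\\ \Delta_0&\Delta_\downarrow\end{pmatrix},\qquad
\Delta_\uparrow=\mathbf u\cdot\hat{\mathbf k},\quad \Delta_\downarrow=\mathbf v\cdot\hat{\mathbf k},\quad \Delta_0=\mathbf a\cdot\hat{\mathbf k},
\tag{1}
$$

where $\mathbf u,\mathbf v,\mathbf a$ are arbitrary complex vectors. At a given point $\hat{\mathbf k}$ of the Fermi sphere we write

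$$
|\Delta_\uparrow|=m+\delta,\quad |\Delta_\downarrow|=m-\delta,\quad |\Delta_0|=\gamma,\quad Q=\Delta_\uparrow\Delta_0^*+\Delta_0\Delta_\downarrow^* .
$$

Then $\hat\Delta\hat\Delta^\dagger=m^2+\delta^2+\gamma^2+\mathbf q\cdot\boldsymbol\sigma$, with $q_z=2m\delta$ and $q_x-iq_y=Q$. The gap matrix is called unitary if $\mathbf q=0$.

The quasiparticle energies follow from

$$
\mathcal H=\begin{pmatrix}\xi-h\sigma_z&\hat\Delta\\ \hat\Delta^\dagger&-\xi+h\sigma_z\end{pmatrix}.
$$

Put $S=\xi^2+h^2+m^2+\delta^2+\gamma^2$ and $\mathbf p=\mathbf q-2\xi h\hat{\mathbf z}$. The matrix $\mathcal H^2-S$ has diagonal blocks $\mathbf p\cdot\boldsymbol\sigma$ and $\mathbf p\cdot\boldsymbol\sigma^T$, and upper off-diagonal block $-2h\Delta_0\,i\sigma_y$. Its square is $\mathbf p^2+4h^2\gamma^2$ times the unit matrix. Hence

$$
E_\pm^2=S\pm2\sqrt{\alpha^2+\kappa^2},\qquad \alpha=\xi h-m\delta,\qquad \kappa^2=h^2\gamma^2+\tfrac14|Q|^2 .
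\tag{2}
$$

The weak-coupling free energy (Leggett, 1975), measured from that of the normal state in the same field, is $N(0)F$. Here $N(0)$ is the density of states per spin, and

$$
F=\Big\langle \frac{m^2+\delta^2+\gamma^2}{\lambda}-\frac12\int_{-\epsilon_c}^{\epsilon_c}d\xi\sum_\pm\big[g(E_\pm)-g(\xi\pm h)\big]\Big\rangle .
\tag{3}
$$

The brackets denote the average over $\hat{\mathbf k}$, and $g(E)=2T\ln[2\cosh(E/2T)]$, which is $|E|$ at $T=0$. As usual, the limit $\epsilon_c\to\infty$ is taken at fixed $T_c$, with $1/\lambda=\int_0^{\epsilon_c}d\xi\,\tanh(\xi/2T_c)/\xi$.

For a unitary gap matrix with $|\Delta_\uparrow|^2=|\Delta_\downarrow|^2=x$ and $|\Delta_0|^2=y$, we denote the expression inside the brackets by $\phi(x,y)$. In zero field it reduces to the ordinary BCS function, which we call $f(x+y)$.

Two kinds of state will be important.

**The distorted B phase.** The "B$_2$ state" is

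$$
\Delta_\uparrow=\Delta_\perp(-\hat k_x+i\hat k_y),\qquad \Delta_\downarrow=\Delta_\perp(\hat k_x+i\hat k_y),\qquad \Delta_0=\Delta_\parallel\hat k_z ,
\tag{4}
$$

together with its orbital rotations and gauge transforms. It is unitary. With $c=\cos\theta$ and $s=\sin\theta$, its free energy is

$$
F_B(\Delta_\perp,\Delta_\parallel)=\langle\phi(\Delta_\perp^2s^2,\Delta_\parallel^2c^2)\rangle .
\tag{5}
$$

**The chiral equal-spin states.** These are given by

$$
\mathbf a=0,\qquad \mathbf u=\Delta_A(\hat{\mathbf e}_1+i\hat{\mathbf e}_2),\qquad \mathbf v=\Delta_A(\hat{\mathbf e}_1'+i\hat{\mathbf e}_2').
\tag{6}
$$

Here $(\hat{\mathbf e}_1,\hat{\mathbf e}_2)$ and $(\hat{\mathbf e}_1',\hat{\mathbf e}_2')$ are two unrelated orthonormal pairs, and $\Delta_A$ minimizes $\langle f(\Delta_A^2s^2)\rangle$. Each spin species is in the state of Anderson and Morel (1961). Parallel orbital axes give the A phase, antiparallel axes give the planar state, and all other orientations give nonunitary states. That they share one field-independent free energy $F_A$ is a well-known feature of weak coupling (Mermin and Stare, 1973; Vollhardt and Wölfle, 1990).

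**Theorem.** *For every $0\le T<T_c$ there is a field $0<h_c(T)<\infty$ such that the absolute minima of (3), among all states (1), are as follows.*

*(i) For $0<h<h_c$ they are exactly the B$_2$ states whose amplitudes minimize (5). These amplitudes satisfy $0<\Delta_\parallel<\Delta_\perp$.*

*(ii) For $h>h_c$ they are exactly the states (6).*

*(iii) At $h=h_c$ the states (6) are minima, and any further minimum is a B$_2$ state.*

## 3 DETERMINATION OF THE STABLE PHASES

The proof proceeds by first isolating the energy of paramagnetic pair breaking. We then bound it by that of unitary states, and finally optimize the orbital structure.

### 3.1 The energy of pair breaking

With $\omega_n=(2n+1)\pi T$ one has $g(E)=\text{const}+2T\sum_{n\ge0}\ln(1+E^2/\omega_n^2)$. Writing each logarithm as a proper-time integral and applying Poisson summation gives

$$
g(E')-g(E)=\int_0^\infty\frac{\vartheta(t)\,dt}{2\sqrt\pi\,t^{3/2}}\big(e^{-tE^2}-e^{-tE'^2}\big),
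\tag{7}
$$

where, by Jacobi's product formula,

$$
\vartheta(t)=\sum_{j=-\infty}^{\infty}(-1)^j e^{-j^2/4T^2t}=\prod_{j\ge1}\big(1-e^{-2j/4T^2t}\big)\big(1-e^{-(2j-1)/4T^2t}\big)^2 .
$$

At $T=0$ we have $\vartheta=1$. In all cases **$\vartheta$ is positive, at most one, and non-increasing in $t$.** It also follows from (7) that

$$
f''(W)=\tfrac12\int_0^\infty\vartheta(t)e^{-tW}dt,\qquad 0<f''(W)\le\frac1{2W}.
\tag{8}
$$

Thus $f$ is strictly convex and tends to infinity, with $f(0)=0$ and $f'(0)=\ln(T/T_c)$. In particular, $\Delta_A$ is unique and $F_A<0$ for $T<T_c$.

If $\kappa$ is dropped from (2), the energies become

$$
\bar E_\pm^2=S\pm2\alpha=(\xi\pm h)^2+(m\mp\delta)^2+\gamma^2 .
$$

Here the field merely shifts $\xi$, which has no effect as $\epsilon_c\to\infty$. Therefore

$$
F=\big\langle\tfrac12 f(|\Delta_\uparrow|^2+\gamma^2)+\tfrac12 f(|\Delta_\downarrow|^2+\gamma^2)+Z\big\rangle ,
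\tag{9}
$$

where the remainder is

$$
Z=\frac12\int d\xi\sum_\pm\big[g(\bar E_\pm)-g(E_\pm)\big]
=\int_0^\infty\frac{\vartheta\,dt}{2\sqrt\pi\,t^{3/2}}\int d\xi\,e^{-tS}\Big[\cosh\big(2t\sqrt{\alpha^2+\kappa^2}\big)-\cosh 2t\alpha\Big].
$$

To perform the $\xi$ integral we use

$$
\cosh\sqrt{A^2+B^2}-\cosh A=B\int_0^1 d\rho\,\cosh(A\rho)\,\frac{I_1(B\tau)}{\tau},\qquad \tau=\sqrt{1-\rho^2},
\tag{10}
$$

where $I_1$ is the modified Bessel function. This is the Taylor series in $B^2$, since repeated partial integration gives, for $n\ge1$,

$$
\Big(\frac{d}{dA^2}\Big)^n\cosh A=\frac{1}{2^{2n-1}(n-1)!}\int_0^1\tau^{2n-2}\cosh(A\rho)\,d\rho .
$$

All integrands are non-negative, so the integrations may be interchanged. The $\xi$ integral is now Gaussian, with the result

$$
Z=\int_0^1\frac{d\rho}{2\tau^2}\int_0^\infty dt\,\vartheta(t)\,K(t;\mu,\nu),\qquad
K(t;\mu,\nu)=\frac{e^{-Ct}}{t}\,\mu I_1(\mu t)\cosh\nu t ,
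\tag{11}
$$

$$
C=m^2+\delta^2+\gamma^2+h^2\tau^2,\qquad \mu=2\kappa\tau,\qquad \nu=2m\delta\rho .
$$

For a unitary gap matrix $\delta=0$ and $\kappa=h\gamma$. Then $\phi(x,y)=f(x+y)+Z_u(x,y)$, with

$$
Z_u(x,y)=\int_0^1\frac{d\rho}{2\tau^2}\int_0^\infty\frac{dt}{t}\,\vartheta(t)\,e^{-t(x+y+h^2\tau^2)}\,\mu_0I_1(\mu_0t),\qquad \mu_0=2h\tau\sqrt y .
\tag{12}
$$

As a check, at $T=0$ and small $h$ this gives $Z_u\simeq h^2y/(x+y)$. Its average in the BW state is $h^2/3$, which is the known loss of one third of the spin susceptibility.

### 3.2 Separation of the two spin directions

The central step is to compare an arbitrary gap matrix with two unitary ones. One is built from $\Delta_\uparrow$ and $\Delta_0$, the other from $\Delta_\downarrow$ and $\Delta_0$. Comparisons of this kind are familiar from the spin-reflection method of Lieb (1989). The Zeeman term is not symmetric under that reflection, and a different proof is needed.

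**Lemma.** *For all $T\ge0$, all $h>0$ and all complex $\Delta_\uparrow,\Delta_\downarrow,\Delta_0$,*

$$
Z\ \ge\ \tfrac12Z_u(|\Delta_\uparrow|^2,|\Delta_0|^2)+\tfrac12Z_u(|\Delta_\downarrow|^2,|\Delta_0|^2),
\tag{13}
$$

*with equality if and only if $Q=0$.*

If $\gamma=0$, then $Q=0$ and both sides vanish. If $\delta=0$, the statement follows because $Z$ increases strictly with $\kappa$. Since $Z$ is even in $\delta$, it remains to prove strict inequality for $\gamma>0$ and $m\ge\delta>0$.

In this case $|Q|\ge2\gamma\delta>0$, and it suffices to take the smallest possible value $\kappa^2=\gamma^2(h^2+\delta^2)$. By (12), the right-hand side of (13) has the form (11), with the same $C$ but with $(\mu,\nu)$ replaced by $(\mu_0,\nu_0)$, where $\nu_0=2m\delta$. Fix $0<\rho<1$ and put $\eta=h\tau$. Then

$$
\mu_0=2\gamma\eta,\qquad \mu^2=\mu_0^2+4\gamma^2\delta^2\tau^2,\qquad \nu^2=\nu_0^2-4m^2\delta^2\tau^2 .
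\tag{14}
$$

Let $K$ and $K_0$ be the two kernels. We show that $\int\vartheta\,(K-K_0)\,dt>0$ for all but at most one value of $\rho$.

**Zero temperature.** The inequality between the arithmetic and geometric means gives $C\ge\mu+\nu$ and $C\ge\mu_0+\nu_0$. We may therefore use the Laplace transform

$$
\int_0^\infty e^{-Pt}\,\mu I_1(\mu t)\,\frac{dt}{t}=P-\sqrt{P^2-\mu^2},\qquad P\ge\mu .
$$

It yields $\int K\,dt=C-L$, where

$$
L=\tfrac12\sqrt{(C+\nu)^2-\mu^2}+\tfrac12\sqrt{(C-\nu)^2-\mu^2}.
$$

Likewise $\int K_0\,dt=C-L_0$. We must show that $L_0>L$.

Put $D_\pm=m\pm\delta$ and $B_\pm=D_\pm^2+\gamma^2-\eta^2$. Then

$$
(C\pm\nu_0)^2-\mu_0^2=B_\pm^2+4\eta^2D_\pm^2 .
$$

So $2L_0$ is the sum of the lengths of the plane vectors $(B_+,2\eta D_+)$ and $(-B_-,2\eta D_-)$. These vectors add up to $(4m\delta,4m\eta)$. They are collinear only if $\eta^2=D_+D_-+\gamma^2$, which happens for at most one $\rho$. For every other $\rho$ the triangle inequality gives

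$$
L_0^2>\nu_0^2+4m^2\eta^2 .
\tag{15}
$$

Next, half the difference of the two square roots in $L$ is $C\nu/L$. Hence $L^2$ and $C^2\nu^2/L^2$ are the larger and the smaller root of

$$
p(z)=(z-C^2)(z-\nu^2)+\mu^2z .
$$

In the same way $z_0=L_0^2$ is the larger root of the corresponding polynomial $p_0$, and so $z_0\ge C\nu_0\ge C\nu$. Combining $p_0(z_0)=0$ with (15), we find

$$
C^2-z_0=\frac{4\gamma^2\eta^2z_0}{z_0-\nu_0^2}<\frac{\gamma^2z_0}{m^2}.
$$

By (14), therefore,

$$
p(z_0)=p(z_0)-p_0(z_0)=4\delta^2\tau^2\big[\gamma^2z_0-m^2(C^2-z_0)\big]>0 .
$$

Now $C\nu$ is the geometric mean of the roots of $p$, and $z_0\ge C\nu$. Thus $z_0$ lies above the larger root. This proves $L_0>L$, that is,

$$
\int_0^\infty(K-K_0)\,dt>0 .
\tag{16}
$$

**Finite temperature.** Using $(wI_1(w))'=wI_0(w)$, one has

$$
\frac1t\ln\frac{K}{K_0}=\int_{\mu_0}^{\mu}\frac{I_0(wt)}{I_1(wt)}\,dw-\int_{\nu}^{\nu_0}\tanh(wt)\,dw .
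\tag{17}
$$

The function $I_0(w)$ is the angular mean of $e^{w\cos\varphi}$. Its logarithm is therefore convex, and $I_1/I_0$ is increasing. Consequently (17) decreases strictly with $t$, starting from $+\infty$.

It follows that either $K>K_0$ for all $t$, in which case we are done, or $K-K_0$ changes sign exactly once, from positive to negative, at some $t_*$. Because $\vartheta$ is positive and non-increasing, the second case gives

$$
\int_0^\infty\vartheta\,(K-K_0)\,dt\ \ge\ \vartheta(t_*)\int_0^\infty(K-K_0)\,dt>0 .
$$

Integration over $\rho$ completes the proof of the Lemma. ∎

Inserting (13) into (9), we obtain

$$
F\ \ge\ \tfrac12G(\mathbf u,\mathbf a)+\tfrac12G(\mathbf v,\mathbf a),\qquad
G(\mathbf u,\mathbf a)=\big\langle\phi(|\mathbf u\cdot\hat{\mathbf k}|^2,|\mathbf a\cdot\hat{\mathbf k}|^2)\big\rangle ,
\tag{18}
$$

with equality if and only if $Q$ vanishes on the whole Fermi sphere. The two spin directions can now be treated separately, each with its own orbital axis.

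### 3.3 The orbital structure

Let us regard $\phi$ as a function of $W=x+y$ and of the complex amplitude $\Delta_0$ itself. The domain $W\ge|\Delta_0|^2$ is convex. In the unitary case the $E_\pm^2$ are the eigenvalues of the non-negative matrix

$$
M=\begin{pmatrix}(\xi-h)^2+W&2h\Delta_0\\ 2h\Delta_0^*&(\xi+h)^2+W\end{pmatrix},
$$

which depends affinely and injectively on $(W,\Delta_0)$. The function $w\mapsto g(\sqrt w)$ is strictly concave, and the trace of a strictly concave function of a Hermitian matrix is strictly concave (see Carlen, 2010). Applying this for each $\xi$ in (3), we conclude that $\phi$ is **strictly convex in $(W,\Delta_0)$**.

The real and imaginary parts of $\mathbf u$ span at most a plane. There is therefore a real unit vector $\hat{\mathbf n}$ with $\hat{\mathbf n}\cdot\mathbf u=0$. Take $\hat{\mathbf n}$ as the polar axis, and let $\mathbf a_\perp$ be the part of $\mathbf a$ perpendicular to it. On a circle of latitude, the mean values of $\Delta_0$ and $W$ are

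$$
\overline{\Delta_0}=(\mathbf a\cdot\hat{\mathbf n})\,c,\qquad
\overline W=\tfrac12\big(|\mathbf u|^2+|\mathbf a_\perp|^2\big)s^2+|\mathbf a\cdot\hat{\mathbf n}|^2c^2 .
$$

Jensen's inequality on each circle gives

$$
G(\mathbf u,\mathbf a)\ge F_B(\Delta_\perp,\Delta_\parallel),\qquad
\Delta_\perp^2=\tfrac12\big(|\mathbf u|^2+|\mathbf a_\perp|^2\big),\quad \Delta_\parallel=|\mathbf a\cdot\hat{\mathbf n}| .
\tag{19}
$$

Equality requires $\Delta_0$ and $W$ to be constant on the circles. This means

$$
\mathbf a_\perp=0,\qquad \mathbf u\cdot\mathbf u=0 .
\tag{20}
$$

The same argument applies to $\mathbf v$.

The function $F_B$ is continuous. Since $Z_u\ge0$, it satisfies $F_B\ge f(W_0)$, where $W_0=(2\Delta_\perp^2+\Delta_\parallel^2)/3$ is the mean square gap. It therefore has a minimum, and (4) realizes that value. Together with (18) and (19) this proves

$$
\min_{\mathbf u,\mathbf v,\mathbf a}F=\min_{\Delta_\perp,\Delta_\parallel}F_B .
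\tag{21}
$$

At a minimum of $F$, all of the above inequalities must be equalities. There are two possibilities.

- If $\mathbf a\ne0$, then by (20) it is a multiple of a real vector, and we choose the gauge in which it is real. The condition $Q=0$ gives $\mathbf v=-\mathbf u^*$. Since $\mathbf u\cdot\mathbf u=\mathbf u\cdot\mathbf a=0$, the state is (4), up to an orbital rotation and a sign.
- If $\mathbf a=0$, then $\mathbf u\cdot\mathbf u=\mathbf v\cdot\mathbf v=0$, and both $|\mathbf u|/\sqrt2$ and $|\mathbf v|/\sqrt2$ must minimize $F_B(\,\cdot\,,0)$. The state is one of the states (6).

No other phase can therefore occur.

### 3.4 Gap distortion and the critical field

**Monotonicity.** For $x,y>0$, the function $Z_u$ decreases strictly with $x$, and increases strictly with $y$ and with $h$. The first property is evident from (12).

For the other two, note that in the unitary case $E_\pm^2=(r\pm h)^2+x$, with $r=\sqrt{\xi^2+y}$. Define $E=\sqrt{\zeta^2+x}$ and $\chi(\zeta)=dg(E)/d\zeta$. Then

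$$
\chi'(\zeta)=\Big(1-\frac{x}{E^2}\Big)g''(E)+\frac{x}{E^2}\,\frac{g'(E)}{E}.
$$

Both $g''$ and $g'/E$ are non-increasing, the latter strictly, and $g''\le g'/E$. As $|\zeta|$ grows, the weight also shifts towards the smaller of the two. Hence $\chi'$ is even and decreases strictly with $|\zeta|$.

We now use $Z_u=\phi-\phi|_{h=0}$ and $Z_u|_{y=0}=0$. With $J(\zeta)=\chi(\zeta+h)-\chi(\zeta-h)$, which decreases for $\zeta>0$, they give

$$
\frac{\partial Z_u}{\partial y}=\int\frac{d\xi}{4r}\int_0^h dw\,\big[\chi'(r-w)-\chi'(r+w)\big]>0,\qquad
\frac{\partial Z_u}{\partial h}=\frac12\int d\xi\,\big[J(|\xi|)-J(r)\big]>0 .
$$

**The sense of the distortion.** A minimum of $F_B$ has $W_0>0$, because $F_A<0$. At fixed $W_0$ write $\Delta_\perp^2=W_0-w$ and $\Delta_\parallel^2=W_0+2w$. The term $\langle f\rangle$ is smallest at $w=0$, and it changes there only in second order. The term $\langle Z_u\rangle$ increases with $w$, and it falls at least linearly when $w$ becomes negative. The minimum therefore has $w<0$, i.e. $\Delta_\parallel<\Delta_\perp$.

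**Low fields.** At $h=0$ the isotropic state has $F_B=\min f$. This lies below $F_A$ by the strict convexity of $f$. By continuity, $\min F_B<F_A$ for small $h$.

**High fields.** A minimum satisfies $f(W_0)<0$. Its gap $W=x+y$ is thus bounded by a constant $W_1$ that does not depend on $h$. Using $I_1(w)\ge w/2$ and $\tau^2\le2(1-\rho)$ in (12), we get

$$
Z_u\ge y\,b(h),\qquad b(h)=\int_0^\infty\frac{dt}{2t}\,\vartheta(t)\,e^{-tW_1}\big(1-e^{-2th^2}\big),
$$

and $b(h)\to\infty$ as $h\to\infty$.

Compare the state with the planar state of the same mean square gap, whose gap is $Xs^2$ with $X=\Delta_\perp^2+\Delta_\parallel^2/2$. Convexity of $f$, a partial integration in $c$, and (8) give

$$
\langle f(W)\rangle-\langle f(Xs^2)\rangle\ \ge\ \Delta_\parallel^2\Big\langle f'(Xs^2)\,\frac{3c^2-1}{2}\Big\rangle
=-\Delta_\parallel^2\big\langle c^2Xs^2f''(Xs^2)\big\rangle\ \ge\ -\frac{\Delta_\parallel^2}{6}.
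$$

Hence

$$
F_B\ge F_A+\tfrac13\Delta_\parallel^2\big[b(h)-\tfrac12\big],
$$

and $\Delta_\parallel$ must vanish once $b(h)>1/2$.

**The critical field.** We may now define

$$
h_c(T)=\sup\{h:\ \min F_B<F_A\},
\tag{22}
$$

which is positive and finite. Since $F_B$ is non-decreasing in $h$, we have $\min F_B<F_A$ for every $h<h_c$. All minima then have $\Delta_\parallel>0$. By continuity, $\min F_B=F_A$ for $h\ge h_c$.

Suppose that a minimum with $\Delta_\parallel>0$ existed at some $h>h_c$. Lowering the field slightly would bring its free energy strictly below $F_A$, in contradiction with (22). Together with Section 3.3, this proves the Theorem. ∎

### 3.5 The molecular field and the A$_1$ phase

**Fermi-liquid effects.** In liquid $^3$He the applied field $\mathbf h_0$ is strongly enhanced by exchange, with a Landau parameter $F_0^a\approx-0.7$. For $-1<F_0^a<0$, the equilibrium state is obtained by minimizing

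$$
\frac{|\mathbf h-\mathbf h_0|^2}{|F_0^a|}-h^2+F(\hat\Delta;\mathbf h)
\tag{23}
$$

over both the gap matrix and the effective field $\mathbf h$. The second term is the Pauli energy of the normal state.

*The Theorem remains valid for (23), with a single critical value of the applied field.*

To see this, minimize over $\hat\Delta$ first. The result $F_{\min}(h)$ is bounded, continuous, non-decreasing, and independent of the direction of $\mathbf h$. Hence $\mathbf h$ is parallel to $\mathbf h_0$. Moreover

$$
0<h\le h_0/(1+F_0^a),
$$

where the lower bound holds because $F_{\min}(h)-F_{\min}(0)=O(h^2)$. The order parameter is then given by the Theorem at the field $h$.

Adding the minimum conditions for two applied fields gives $(h'-h)(h_0'-h_0)\ge0$. Thus $h$ is monotonic in $h_0$, and it tends to infinity with $h_0$. Finally, $h=h_c$ is possible only at $h_0=(1+F_0^a)h_c$. Indeed, the states (6) are then minima, and for them $F$ does not depend on $h$. The effective field therefore passes $h_c$ exactly once, possibly by a jump.

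**Particle–hole asymmetry.** The two spin species have slightly different transition temperatures in a field (Ambegaokar and Mermin, 1973). This is described by adding to (3) the term

$$
-\tfrac12\varepsilon\,\big\langle|\Delta_\uparrow|^2-|\Delta_\downarrow|^2\big\rangle ,
$$

where $\varepsilon$ is proportional to the field and is taken to be positive.

In (18) we may assign $-\varepsilon(x+y)$ to the first $\phi$ and $+\varepsilon(x+y)$ to the second, since the terms in $y$ cancel. Each half is then the problem already solved, with $T_c$ replaced by $T_c^\pm=T_ce^{\pm\varepsilon}$. Let $h_c^\pm(T)$ be the two critical fields, taken to be zero for $T\ge T_c^\pm$.

For $h>\max(h_c^+,h_c^-)$ both halves are minimized only by $\mathbf a=0$, and then (18) is an equality. *In this range of fields, the absolute minimum for $T_c^-\le T<T_c^+$ is the A$_1$ phase, in which only $\mathbf u$ is non-zero and $\mathbf u\cdot\mathbf u=0$. For $T<T_c^-$ the minima consist of two chiral condensates of unequal amplitude.*

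## 4 RELATION TO OTHER SYSTEMS AND OPEN QUESTIONS

Equation (21) replaces a minimization over eighteen real parameters by one over two, with no loss, in the whole temperature–field plane. The states on which earlier calculations were based are thus the true minima of the uniform weak-coupling problem. No biaxial, nonunitary or low-symmetry phase intervenes between the distorted B phase and the chiral states, and the B phase does not reappear at higher fields.

The Lemma itself makes no use of p-wave pairing, since it holds separately at each point of the Fermi surface. It applies to any weak-coupling triplet superfluid whose normal-state spin splitting is a pure Zeeman term. For such systems it supplies a lower bound that is exact both for unitary states and for equal-spin states with unequal gaps.

The result has definite limits. Like that of Balian and Werthamer, it compares spatially uniform states, so modulated phases are not excluded. Strong-coupling corrections, the dipole interaction, f-wave pairing and higher Landau parameters have been left out. In real $^3$He it is the strong-coupling corrections that select the A phase from the degenerate family (6) (Anderson and Brinkman, 1973). Finally, the values of the two amplitudes, their uniqueness, and the order of the transition are not determined here. These questions now concern only the function (5).

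## REFERENCES

Ambegaokar, V., and Mermin, N.D., 1973, *Phys. Rev. Lett.* **30**, 81.

Anderson, P.W., and Brinkman, W.F., 1973, *Phys. Rev. Lett.* **30**, 1108.

Anderson, P.W., and Morel, P., 1961, *Phys. Rev.* **123**, 1911.

arXiv:2507.10763, 2025, *Dimensional crossover of superfluid $^3$He in a magnetic field*.

Ashida, M., and Nagai, K., 1985, *Prog. Theor. Phys.* **74**, 949.

Balian, R., and Werthamer, N.R., 1963, *Phys. Rev.* **131**, 1553.

Carlen, E.A., 2010, *Contemp. Math.* **529**, 73.

Fishman, R.S., and Sauls, J.A., 1986, *Phys. Rev.* **B33**, 6068.

Leggett, A.J., 1975, *Rev. Mod. Phys.* **47**, 331.

Lieb, E.H., 1989, *Phys. Rev. Lett.* **62**, 1201.

Mermin, N.D., and Stare, G., 1973, *Phys. Rev. Lett.* **30**, 1135.

Mizushima, T., Tsutsumi, Y., Kawakami, T., Sato, M., Ichioka, M., and Machida, K., 2016, *J. Phys. Soc. Jpn.* **85**, 022001.

Sun, C., Attar, A., and Boettcher, I., 2023, arXiv:2307.08808.

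Tewordt, L., and Schopohl, N., 1979, *J. Low Temp. Phys.* **37**, 421.

Vollhardt, D., 1997, *Pair Correlations in Superfluid Helium 3*, arXiv:cond-mat/9706100.

Vollhardt, D., and Wölfle, P., 1990, *The Superfluid Phases of Helium 3*, Taylor and Francis, London.
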